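# A short proof that graded twisted Calabi–Yau algebras are generalized Artin–Schelter regular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reyes and Rogalski proved that a locally finite graded algebra over an arbitrary field is twisted Calabi–Yau if and only if it is generalized Artin–Schelter regular and separable modulo its radical, if and only if all its scalar extensions are generalized Artin–Schelter regular. We give a short proof of the full theorem. The Nakayama bimodule is shown to be invertible by testing it on finite-dimensional modules, and separability follows by counting composition factors. We use neither derived categories nor the no-loops theorem.

## 1. Introduction

Let $k$ be any field, and write $\otimes=\otimes_k$. Let $A=\bigoplus_{n\ge0}A_n$ be a nonzero graded $k$-algebra that is *locally finite*, meaning $\dim_kA_n<\infty$ for all $n$. Put
$$J=J(A_0)\oplus A_{\ge1},\qquad S=A/J,\qquad A^e=A\otimes A^{\rm op}.$$
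Bimodules are $k$-central. A module is *perfect* if it has a finite resolution by finitely generated projective modules. We use the definitions of [RR, Definitions 1.2 and 1.4].

* $A$ is *twisted Calabi–Yau of dimension $d$* if it is perfect over $A^e$, the groups $\operatorname{Ext}^i_{A^e}(A,A^e)$ vanish for $i\ne d$, and $\operatorname{Ext}^d_{A^e}(A,A^e)$ is an invertible $A$-bimodule.
* $A$ is *generalized AS regular of dimension $d$* if it has graded global dimension $d$, the groups $\operatorname{Ext}^i_A(S,A)$ vanish for $i\neq d$, and $\operatorname{Ext}^d_A(S,A)$ is an invertible $S$-bimodule.

The algebra $S$ is *separable* if $S\otimes K$ is semisimple for every field extension $K/k$.

**Theorem** (Reyes–Rogalski [RR, Theorems 1.5 and 5.15]). *The following are equivalent.*

*(a) $A$ is twisted Calabi–Yau of dimension $d$.*

*(b) $A$ is generalized AS regular of dimension $d$, and $S$ is separable.*

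*(c) For every field extension $K/k$, the $K$-algebra $A\otimes K$ is generalized AS regular of dimension $d$.*

*In this case (a) also holds in the graded sense, with a graded resolution and a graded inverse bimodule. Moreover, $A$ is a finitely generated algebra, and its left and right global dimensions, graded and ungraded, all equal $d$.*

### Previous work

The case $A_0=k$ is due to Reyes, Rogalski and Zhang [RRZ, Lemma 1.2], building on Yekutieli and Zhang [YZ]. Regularity for non-connected algebras was developed by Martínez-Villa and Solberg [MVS] and by Minamoto and Mori [MM].

The simplest proof of the general theorem that I know is the one in [RR], which is still the reference used in recent work such as [GK]. Li and Wu [LW] treat related questions for bounded-below $\mathbb Z$-graded algebras. I have not been able to consult their text, so the comparison below is with [RR].

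### What is new

The contribution is the proof. We compare both definitions with one left–right symmetric condition on finite-dimensional modules, condition (G) below, which does not mention invertibility. The main steps then simplify as follows.

| Step | In [RR] | Here |
|---|---|---|
| Left–right symmetry of regularity | Comparison of seven conditions (Theorem 5.2) | Dualize the resolution of $S$ |
| Vanishing of $\operatorname{Ext}^i_{A^e}(A,A^e)$ | Minimal models for complexes of infinitely generated projectives (Lemma 5.14, proof omitted) | Tensor with $A/A_{\ge n}$ |
| Invertibility of $\operatorname{Ext}^d_{A^e}(A,A^e)$ | Lifting invertibility from $S$ to $A$ (Lemma 5.13) | The bimodule acts on finite-dimensional modules as a composite of two dualities; tensor with $A/A_{\ge n}$ |
| Separability | Rickard's argument (Lemmas 3.4 and 3.5, Theorem 3.6), using Brauer groups and the no-loops theorem [Ig] | Divisibility of an Euler characteristic |

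Sections 3–6 contain the complete proof. It uses only textbook algebra, chiefly the facts listed in Section 2.

Several ingredients are known, and we reprove them. Lemma 1 is a finiteness argument as in [SZ] and [MM, Proposition 3.4]. The biduality in Lemma 2(i) appears in [MVS, §1]. Formula (1) is a chain-level form of an identity used in [Ke, Lemma 4.1] and [RR, Lemma 5.9]. The Tor computation in Section 6 is that of [YZ] and [RR]. The idea of deducing separability from Cartan invariants goes back to work on finite-dimensional algebras by Ikeda, Nagao and Nakayama [INN] and by Eilenberg [E1].

The appendix, which is not needed for the proof, treats the other definitions of regularity listed in [RR, Theorem 5.2]. It shows that three of them are strictly stronger than the definition above.

## 2. Conventions and standard facts

Unless stated otherwise, modules are graded, locally finite and bounded below, and morphisms in module categories preserve degree. The symbols $\operatorname{Hom}$ and $\operatorname{Ext}$ denote the ordinary ungraded functors. They inherit a grading when the first argument is finitely generated or perfect, respectively. We write $M^*=\operatorname{Hom}_k(M,k)$ for finite-dimensional $M$.

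The following facts hold on either side and for any locally finite graded algebra, in particular for $A^e$ and $A\otimes K$.

**(F1) Minimal resolutions** [E2]. Every module $M$ has a minimal graded projective resolution $P$. Each $P_i$ is a direct sum of shifts of modules $Ae$, with $e\in A_0$ a nonzero idempotent, and $\partial P_{i+1}\subseteq JP_i$. If $M$ vanishes in negative degrees, so does each $P_i$.

We have $\operatorname{Tor}^A_i(S,M)=P_i/JP_i$. By Nakayama's lemma, $P_i$ is zero exactly when this space is zero, and finitely generated exactly when it is finite-dimensional. Hence $M$ is perfect if and only if $P$ is finite with finitely generated terms. Perfect modules are closed under summands and extensions.

**(F2) Bimodule resolutions.** A projective bimodule resolution $P\to A$ splits as a complex of right modules. So $P\otimes_AM$ is a projective resolution of $M$ for an arbitrary left module $M$, graded or not. Its terms are finitely generated if those of $P$ are and $\dim_k M<\infty$.

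**(F3) Morita's criterion** [La, §18]. An $R$-bimodule $V$ is invertible if and only if $V_R$ is a finitely generated projective generator and the left action $R\to\operatorname{End}(V_R)$ is bijective.

**(F4) Truncation.** Put $T_n=A/A_{\ge n}$. If $X$ vanishes in degrees below $c$, then $X\to T_n\otimes_AX=X/A_{\ge n}X$ is bijective in degrees below $n+c$. Consequently, a complex is exact at a given place, or a map is bijective, provided this is true after tensoring with every $T_n$.

## 3. Regularity and finite-dimensional modules

**Lemma 1.** *Suppose that the minimal resolution $P$ of $M$ has finite length.*

*(i) If every $\operatorname{Ext}^i_A(M,A)$ is finite-dimensional, then $M$ is perfect.*

*(ii) If $\operatorname{Ext}^i_A(M,A)=0$ for $i>d$, then $P_i=0$ for $i>d$.*

*Proof.* Ignoring shifts, write $P_i=\bigoplus_jAe_j$, with projections $\pi_j\colon P_i\to Ae_j\subseteq A$. By minimality, every coboundary in $\operatorname{Hom}_A(P_i,A)$ takes its values in $J$. No nontrivial linear combination of the $\pi_j$ does so, since $e_j\notin J$. Hence at most $\dim_k\operatorname{Ext}^i_A(M,A)$ of the $\pi_j$ are cocycles.

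If $P_{i+1}$ is finitely generated, all but finitely many $\pi_j$ are cocycles. If $P_{i+1}=0$, all of them are. Both claims follow by descending induction on $i$. ∎

The $\pi_j$ are homogeneous, so the same proof works for graded Ext. It therefore does not matter which version of Ext is used to define regularity.

Fix $d$. For a left or right module $M$, put $M^\dagger=\operatorname{Ext}^d(M,A)$, a module on the other side. Call a finite-dimensional module $M$ *good* if it is perfect, $\operatorname{Ext}^i(M,A)=0$ for $i\ne d$, and $M^\dagger$ is finite-dimensional. Good modules are closed under shifts, summands and extensions. Consider the condition

> **(G)** Every finite-dimensional left or right module is good.

**Lemma 2.**

*(i) If $M$ is good, then so is $M^\dagger$, and $M^{\dagger\dagger}\cong M$ naturally. Thus, under (G), the functor $\dagger$ is a duality between finite-dimensional left modules and finite-dimensional right modules.*

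*(ii) Suppose that $A$ has graded global dimension $d$. Then $A$ is generalized AS regular of dimension $d$ if and only if (G) holds.*

*Proof.* (i) The minimal resolution $P$ of $M$ has finitely generated terms, and it has length at most $d$ by Lemma 1(ii). Thus $\operatorname{Hom}(P,A)$ is a resolution of $M^\dagger$ by finitely generated projectives. Applying $\operatorname{Hom}(-,A)$ again returns $P$. This proves the claim, with naturality obtained by lifting maps to resolutions.

(ii) Let $V=({}_AS)^\dagger$. Suppose that $A$ is regular. Then ${}_AS$ is good by Lemma 1(i), so $V_A$ is good by (i). Up to shift, every simple left module is a summand of $S$. Likewise every simple right module is a summand of $V$, because $V$ is a generator over the semisimple ring $S$. So all simple modules are good, and (G) follows by induction on length.

Conversely, assume (G). A duality preserves semisimplicity and matches the simple objects on the two sides. So $V_A$ is semisimple and contains every simple right module up to shift. It is therefore a finitely generated projective generator over $S$. The left action $S\to\operatorname{End}(V_S)$ is obtained by applying $\dagger$ to the right multiplications on $S$. These are all the endomorphisms of ${}_AS$, so the action map is bijective by (i). By (F3), $V$ is invertible. ∎

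## 4. The Calabi–Yau condition and finite-dimensional modules

**Lemma 3.** *Suppose that $A$ has a resolution $P$ of length at most $d$ by finitely generated graded projective bimodules. Then $A$ is twisted Calabi–Yau of dimension $d$ if and only if (G) holds. In that case $\operatorname{Ext}^d_{A^e}(A,A^e)$ has a graded inverse.*

*Proof.* Let $Q=\operatorname{Hom}_{A^e}(P,A\otimes A)$ and $U=H^d(Q)$. Here Hom is taken for the outer bimodule structure on $A\otimes A$. The inner structure $a\cdot(x\otimes y)\cdot b=xb\otimes ay$ makes $Q^0\to\dots\to Q^d$ a complex of finitely generated graded projective bimodules.

For a finite-dimensional left module $M$, there is an isomorphism
$$M^*\otimes_A(A\otimes A)\cong\operatorname{Hom}_k(M,A),\qquad \phi\otimes(x\otimes y)\mapsto\big(m\mapsto \phi(ym)\,x\big),$$
where the tensor product over $A$ uses the inner structure. Since the $P_i$ are finitely generated projective, it induces isomorphisms of complexes of graded right modules
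$$M^*\otimes_AQ\cong\operatorname{Hom}_{A^e}\big(P,\operatorname{Hom}_k(M,A)\big)\cong\operatorname{Hom}_A(P\otimes_AM,A).$$
The same computation applies to a finite-dimensional right module $N$. By (F2), we obtain natural isomorphisms of graded modules
$$H^i(M^*\otimes_AQ)\cong\operatorname{Ext}^i_A(M,A),\qquad H^i(Q\otimes_AN^*)\cong\operatorname{Ext}^i_{A^{\rm op}}(N,A).\tag{1}$$
If $H^i(Q)=0$ for $i\ne d$, then $Q$ is a projective resolution of $U$ on each side, and (1) becomes
$$\operatorname{Tor}^A_{d-i}(M^*,U)\cong\operatorname{Ext}^i_A(M,A),\qquad \operatorname{Tor}^A_{d-i}(U,N^*)\cong\operatorname{Ext}^i_{A^{\rm op}}(N,A).\tag{2}$$

Suppose that $A$ is twisted Calabi–Yau of dimension $d$. Then (2) holds, and $U$ is finitely generated projective on each side. So the groups in (2) vanish for $i\neq d$ and are finite-dimensional for $i=d$. Finite-dimensional modules are perfect by (F2). Hence (G) holds.

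Conversely, assume (G). Taking $M^*=T_n$ in (1) and using (F4) gives $H^i(Q)=0$ for $i\ne d$. Thus (2) holds. Taking $M^*=S$ in (2) shows that $S\otimes_AU$ is finite-dimensional and $\operatorname{Tor}_1^A(S,U)=0$. By (F1), ${}_AU$ is finitely generated projective.

Let $W$ be the graded bimodule $\operatorname{Hom}_A(U,A)$. The functor $U\otimes_A-$ has right adjoint $\operatorname{Hom}_A(U,-)\cong W\otimes_A-$. The unit and counit at a left module $X$ are obtained by applying $-\otimes_AX$ to the graded bimodule maps
$$\eta\colon A\to\operatorname{Hom}_A(U,U)\cong W\otimes_AU,\qquad \varepsilon\colon U\otimes_AW\to A,$$
given by right multiplication and evaluation.

On finite-dimensional modules, the second formula in (2) gives
$$U\otimes_AX\cong(X^*)^\dagger .$$
By Lemma 2(i), this is a composite of two dualities, so it is an autoequivalence of the category of finite-dimensional left modules. The right adjoint also preserves that category, because ${}_AU$ is finitely generated. The unit and counit are therefore bijective at every finite-dimensional $X$.

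Taking $X=T_n$ and using (F4), we conclude that $\eta$ and $\varepsilon$ are bijective. So $W$ is a graded inverse of $U$. ∎

## 5. Separability

**Lemma 4.** *Let $K/k$ be a field extension. If $A\otimes K$ has finite graded global dimension, then $S\otimes K$ is semisimple.*

*Proof.* We first show that $S\otimes K$ is a product of algebras each having only one simple module. For this we may assume that $S$ is simple, with centre $Z$. The commutative Artinian ring $Z\otimes K$ is a finite product of local rings $(R,\mathfrak m)$, so $S\otimes K$ is the product of the rings $S\otimes_ZR$. Each has the nilpotent ideal $S\otimes_Z\mathfrak m$, and the quotient $S\otimes_Z(R/\mathfrak m)$ is a central simple algebra. This proves the claim.

Fix a simple $S\otimes K$-module $L$, and let $m$ be the length of its projective cover over $S\otimes K$. By the claim, all composition factors of this cover are $L$, and $L$ occurs in no other indecomposable projective. So $m$ divides the composition multiplicity $[X:L]$ for every finitely generated projective $S\otimes K$-module $X$.

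The same divisibility holds for every finitely generated projective $A_0\otimes K$-module $X$. Indeed, the ideal $I=J(A_0)\otimes K$ is nilpotent. Each
$$I^r/I^{r+1}=\big(J(A_0)^r/J(A_0)^{r+1}\big)\otimes K$$
is projective over $S\otimes K$, because every $S$-module is projective. As $X$ is a summand of a free module, its layers $I^rX/I^{r+1}X$ are also projective over $S\otimes K$.

Now view $L$ as an $A\otimes K$-module in degree $0$, and let $P$ be its minimal resolution. By (F1) and the hypothesis, the degree-zero part of $P$ is a finite resolution of $L$ by finitely generated projective $A_0\otimes K$-modules. Hence $m$ divides
$$\sum_i(-1)^i\,[(P_i)_0:L]=[L:L]=1.$$
So every simple $S\otimes K$-module is projective, and $S\otimes K$ is semisimple. ∎

## 6. Proof of the theorem

Let $P$ be the minimal resolution of $A$ over $A^e$.

**(a) ⇒ (c).** Extension of scalars preserves finite resolutions by finitely generated projectives, commutes with Hom out of such modules, and preserves invertible bimodules. So (a) passes to $A\otimes K$, and it suffices to show that (a) makes $A$ itself regular.

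By (F1) and Lemma 1(ii), applied over $A^e$, the resolution $P$ has finitely generated terms and length at most $d$. Lemma 3 gives (G). By (F2), the left and right global dimensions of $A$, graded and ungraded, are at most $d$. They equal $d$, because $S^\dagger\ne0$ on each side by Lemma 2(i). Now Lemma 2(ii) shows that $A$ is generalized AS regular of dimension $d$.

**(c) ⇒ (b).** Taking $K=k$ gives regularity, and Lemma 4 gives separability.

**(b) ⇒ (a).** By Lemma 2(ii), condition (G) holds. In particular, $S$ is perfect.

Since $S$ is separable, $S^e=S\otimes S^{\rm op}$ becomes a product of matrix algebras over an algebraic closure of $k$. Hence $S^e$ is semisimple. The kernel of $A^e\to S^e$ contains all positive degrees, and its degree-zero part is nilpotent. It is therefore the graded radical of $A^e$. By (F2),
$$\operatorname{Tor}^{A^e}_i(S^e,A)=H_i(S\otimes_AP\otimes_AS)=\operatorname{Tor}_i^A(S,S).$$
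These spaces are finite-dimensional and vanish for $i>d$. By (F1), $P$ has finitely generated terms and length at most $d$. Lemma 3 now gives (a), including its graded form.

**The remaining assertions.** The global dimensions were computed above. By (G), the module $A/A_{\ge1}$ is perfect, so the left ideal $A_{\ge1}$ has finitely many homogeneous generators. By induction on degree, these elements and a basis of $A_0$ generate $A$ as an algebra. ∎

## Appendix. The other definitions of regularity

For $A$ of graded global dimension $d$, [RR, Theorem 5.2] lists seven conditions. Each includes the vanishing of $\operatorname{Ext}^i_A(-,A)$ for $i\ne d$ on the modules concerned.

* 5.2(a): $\dagger$ gives a bijection between the simple left and the simple right modules.
* 5.2(b), (c): $\dagger$ is a duality on the finitely generated graded modules over $A_0$, respectively over $S$.
* 5.2(d), (d′): $S^\dagger$ is isomorphic to an invertible graded $S$-bimodule, as a right module, respectively as a bimodule.
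* 5.2(e), (e′): $A_0^\dagger\cong A_0^*\otimes_{A_0}W$ for an invertible graded $A_0$-bimodule $W$, as right modules, respectively as bimodules.

**Each of the seven implies regularity.** In deducing (G) in Lemma 2(ii), we used only that $\operatorname{Ext}^i_A(S,A)=0$ for $i\neq d$, and that $S^\dagger$ is finite-dimensional with every simple right module as a summand up to shift. Each of the first five conditions gives this at once.

Assume 5.2(e), which follows from 5.2(e′). We claim that $\operatorname{Ext}^i_A(S,A)$ embeds in $\operatorname{Ext}^i_A(A_0,A)$ for $i\le d$. Indeed, by induction $\operatorname{Ext}^{i-1}_A(-,A)$ vanishes on $S$, and hence on the kernel of $A_0\to S$. Thus ${}_AS$ is good by Lemma 1(i), and so is every finite-dimensional left module. On these modules $\dagger$ is exact and, by Lemma 2(i), fully faithful.

Since $A_0^\dagger$ and ${}_AA_0$ have the same length, $\dagger$ takes simple modules to simple modules. Up to shift, the two sides have the same finite number of simple modules, so 5.2(a) holds.

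**Conditions 5.2(a), (c), (d) and (d′) follow from regularity.** This is immediate from Lemma 2. The theorem therefore holds with any of these four as the definition.

**Conditions 5.2(b), (e) and (e′) do not follow from regularity.** Let $\deg t=1$, and put
$$A=\begin{pmatrix}k[t]&t\,k[t]\\ k[t]&k[t]\end{pmatrix},\qquad x=\begin{pmatrix}0&t\\1&0\end{pmatrix}.$$
This is the path algebra of an oriented $2$-cycle, with arrows $E_{21}$ and $tE_{12}$ of degrees $0$ and $1$. It has graded global dimension $1$, and $S=k\times k$. The element $x$ is a non-zero-divisor with $J=Ax=xA$. So $\operatorname{Hom}_A(S,A)=0$ and $\operatorname{Ext}^1_A(S,A)\cong S$ as ungraded right modules. By the above, $A$ is regular of dimension $1$.

The summand $M=AE_{11}/tAE_{11}$ of $A_0$ is concentrated in degree $0$. Up to shift, $M^\dagger=E_{11}A/tE_{11}A$, which has basis $E_{11},\,tE_{12}$. This module is not annihilated by $A_{\ge1}$, so 5.2(b), (e) and (e′) fail. Restricting scalars to $A_0\subseteq A$ does not help: $A_0^\dagger$ then becomes semisimple, whereas $A_0$ and $A_0^*\otimes_{A_0}W$ are not.

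Thus the equivalence of all seven conditions, as stated in the arXiv version of [RR], needs this correction. The step that fails is the closure under extensions asserted in [RR, Lemma 5.1(2)]. Working with all finite-dimensional modules avoids it, and the main theorem is unaffected.
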